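\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the theorem on normal products of balleans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54D15, 51F30}
\keywords{Ballean, coarse space, normality, bounded growth, bornology, product of balleans.}

\begin{document}
\begin{abstract} A ballean is a set together with a base of a coarse structure. Banakh and Protasov proved that if the product of two unbounded balleans is normal, then its bornology has a linearly ordered base and both factors have bounded growth. We give a short self-contained proof of this theorem. All conclusions are read off from two successive asymptotic neighborhoods of a coordinate axis, and a one-line formula replaces the transfinite construction of the growth entourage. We also show that the converse fails even for normal factors, which answers a question of Banakh and Protasov.
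\end{abstract}

\maketitle

\section{Introduction and survey of results}

In General Topology, the normality of a product says more about the factors than their own normality. For instance, a space whose product with $[0,1]$ is normal must be countably paracompact \cite[5.2.8]{Eng}. Banakh and Protasov \cite{BP} found a phenomenon of this kind in large-scale topology, and the aim of this note is to prove their theorem in a simpler way. First we fix the terminology, which follows \cite{BP}.

For a relation $R\subset X\times Y$, a point $x\in X$ and a set $A\subset X$, put
$$R[x]:=\{y\in Y:(x,y)\in R\}\quad\mbox{and}\quad R[A]:=\bigcup_{a\in A}R[a].$$
A {\em ballean} is a non-empty set $X$ with a family $\E_X$ of reflexive relations on $X$, called {\em entourages}, such that $\E_X$ covers $X\times X$ and for all $E,F\in\E_X$ the relation $E\circ F^{-1}$ lies in some entourage. The notions below depend only on the coarse structure generated by $\E_X$, so we assume that all entourages are symmetric. The {\em product} $X\times Y$ of two balleans has the entourages $E\otimes F$, where $E\in\E_X$, $F\in\E_Y$ and $(E\otimes F)[(x,y)]:=E[x]\times F[y]$.

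Subsets of the {\em balls} $E[x]$ are called {\em bounded}. They form the {\em bornology} $\B_X$. It is immediate from the axioms that a bounded set lies in a ball with any prescribed center, that $\B_X$ is closed under finite unions, and that $E[A]\in\B_X$ for $E\in\E_X$ and $A\in\B_X$. A subset of $X\times Y$ is bounded exactly when both of its projections are. We say that a property holds for {\em almost all} $x\in X$ if it holds outside a bounded set.

A {\em base} of $\B_X$ is a subfamily which is cofinal under inclusion. For an unbounded ballean $X$, let $\cof(\B_X)$ be the least size of a base, and let $\add(\B_X)$ be the least size of a subfamily of $\B_X$ with unbounded union. Since each base covers $X$, we have $\w\le\add(\B_X)\le\cof(\B_X)$.

Sets $A,B\subset X$ are {\em asymptotically disjoint} if $E[A]\cap E[B]\in\B_X$ for all $E\in\E_X$. A set $U$ is an {\em asymptotic neighborhood} of $A$ if $E[A]\setminus U\in\B_X$ for all $E\in\E_X$. Following Protasov \cite{Prot}, we call $X$ {\em normal} if every pair of asymptotically disjoint sets can be separated by disjoint asymptotic neighborhoods.

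\begin{definition}[\cite{BP}] Call a relation $R\subset X\times Y$ between balleans {\em bornologous} if $R[A]\in\B_Y$ for all $A\in\B_X$. A {\em growth entourage} for $X$ is a bornologous relation $G\subset X\times X$ such that for each $E\in\E_X$ we have $E[x]\subset G[x]$ for almost all $x\in X$. If such a relation exists, then $X$ has {\em bounded growth}.
\end{definition}

The main theorem of \cite{BP} (Theorem 1.4 there) is the following. We prove it in Section~\ref{s:main}.

\begin{theorem}[Banakh, Protasov]\label{t:main} Let $X,Y$ be unbounded balleans such that $X\times Y$ is normal. Then
\begin{enumerate}
\item $\add(\B_X)=\cof(\B_X)=\add(\B_Y)=\cof(\B_Y)$;
\item $\B_{X\times Y}$ has a base linearly ordered by inclusion;
\item $X$ and $Y$ have bounded growth.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite[\S5]{BP}; the papers \cite{BP2}, \cite{PP} quote and apply the theorem. That proof first obtains (1) by separating the two coordinate axes. Most of the work goes into (3). Statement (1) is used to choose continuous strictly increasing bases of $\B_X$ and $\B_Y$, indexed by a regular cardinal $\kappa$. A transfinite staircase in $X\times Y$ is built from these bases and separated from an axis. This gives an increasing function $\kappa\to\kappa$, from which the growth entourage is assembled layer by layer.

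We avoid this construction entirely. We take a bornologous asymptotic neighborhood $U$ of the horizontal axis, then a bornologous asymptotic neighborhood $W$ of $U$, and put
$$G[x]:=\{x'\in X:U[x']\subset W[x]\}.$$
For $X=Y=[0,\infty)$ one may picture the sectors $U=\{y\le x\}$ and $W=\{y\le 2x\}$, which give $G[x]=[0,2x]$. The resulting proof of (3) does not depend on (1) or (2), and needs neither ordinals nor the Axiom of Choice.

The formula for $G$ is the new point. Our proof of (1) is the argument of \cite[Lemmas 5.1, 5.2]{BP} (see also the last section of \cite{BP2}), shortened by working with the sections of $U$. Passing through two successive asymptotic neighborhoods is a familiar way to use normality, see \cite{DW}, \cite[\S3]{GS} and \cite[Proposition 4.1]{BP}. For symmetric squares, where the diagonal is available, an argument for bounded growth without ordinals appears in \cite[Lemma 8.2]{BP}.

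Problem 14.1 of \cite{BP} asks whether two normal balleans of bounded growth with countably based bornologies must have a normal product. In Section~\ref{s:converse}, which is independent of Section~\ref{s:main}, we answer this in the negative.

\begin{theorem}\label{t:converse} There are countably infinite normal balleans $X,Y$ of bounded growth, in which all bounded sets are finite, such that $X$ is metrizable and $X\times Y$ is not normal.
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $X,Y$ be unbounded balleans with normal product, and fix $x_0\in X$, $y_0\in Y$. Normality is used only in the following lemma.

\begin{lemma}\label{l:main} For every bornologous relation $R\subset X\times Y$ there is a bornologous relation $S\subset X\times Y$ such that for any $E\in\E_X$ and $F\in\E_Y$ we have
$$F[R[E[x]]]\subset S[x]\quad\mbox{for almost all $x\in X$.}$$
\end{lemma}

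\begin{proof} Note that $(E\otimes F)[R]=\{(x,y):y\in F[R[E[x]]]\}$. The set $R$ is asymptotically disjoint from the axis $V:=\{x_0\}\times Y$, because $(E\otimes F)[R]\cap(E\otimes F)[V]$ lies in the bounded set $E[x_0]\times F[R[E[E[x_0]]]]$. Let $S$ and $O$ be disjoint asymptotic neighborhoods of $R$ and $V$, respectively.

The required inclusion holds for every $x$ outside the projection to $X$ of the bounded set $(E\otimes F)[R]\setminus S$. Moreover, for each ball $A=E[x_0]$ the set $(A\times Y)\cap S\subset (E\otimes F)[V]\setminus O$ is bounded, and hence so is its projection $S[A]$. Thus $S$ is bornologous.
\end{proof}

Apply Lemma~\ref{l:main} to $X\times\{y_0\}$ to get a bornologous relation $U$, and then to $U$ to get a bornologous relation $W$. Since each bounded subset of $Y$ lies in a ball $F[y_0]$, we have:
\begin{itemize}
\item[(a)] if $B\in\B_Y$, then $B\subset U[x]$ for almost all $x\in X$;
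\item[(b)] if $E\in\E_X$, then $U[E[x]]\subset W[x]$ for almost all $x\in X$.
\end{itemize}
Now we derive the three statements of the theorem.
\smallskip

1. Take a family $\A\subset\B_X$ of size $\add(\B_X)$ with unbounded union. By (a), each $B\in\B_Y$ lies in $U[x]$ for some $x\in\bigcup\A$. So the bounded sets $U[A]$, $A\in\A$, form a base of $\B_Y$, and $\cof(\B_Y)\le\add(\B_X)$. The same holds with $X$ and $Y$ interchanged, whence
$$\cof(\B_Y)\le\add(\B_X)\le\cof(\B_X)\le\add(\B_Y)\le\cof(\B_Y).$$

2. Let $\kappa$ be the common value of these cardinals, and let $\{A_\beta\}_{\beta<\kappa}$ and $\{B_\beta\}_{\beta<\kappa}$ be bases of $\B_X$ and $\B_Y$. For $\alpha<\kappa$ the rectangles $\big(\bigcup_{\beta\le\alpha}A_\beta\big)\times\big(\bigcup_{\beta\le\alpha}B_\beta\big)$ are bounded, as each union has fewer than $\kappa$ terms. They increase with $\alpha$ and form a base of $\B_{X\times Y}$.
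\smallskip

3. Put $G:=\{(x,x')\in X\times X:U[x']\subset W[x]\}$. Condition (b) says precisely that for each $E\in\E_X$ we have $E[x]\subset G[x]$ for almost all $x$. To see that $G$ is bornologous, take $A\in\B_X$. The bounded set $W[A]$ misses some point $y$ of the unbounded ballean $Y$. Then
$$G[A]\subset\{x'\in X:y\notin U[x']\},$$
and the latter set is bounded by (a) with $B=\{y\}$. So $G$ is a growth entourage for $X$. By symmetry, $Y$ has bounded growth as well.\qed

\section{Proof of Theorem~\ref{t:converse}}\label{s:converse}

We let an ideal decide where an entourage may be non-trivial, as is done in \cite[Example 6.5]{BP}, and apply this to the standard pair of orthogonal non-separated ideals on $N:=\w\times\w$.

Let $\K$ be an ideal on $N$ containing all finite sets. For $K\in\K$ and a finite set $\Phi\subset N$, let $E_{K,\Phi}$ be the smallest equivalence relation on $N\times\{0,1\}$ which identifies all points of $\Phi\times\{0,1\}$ and identifies $(n,0)$ with $(n,1)$ for each $n\in K$. These relations increase with $K$ and $\Phi$ and turn $N\times\{0,1\}$ into a ballean $X_\K$, whose bounded sets are exactly the finite sets.

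Let $\I$ consist of the subsets of $N$ covered by finitely many columns $\{k\}\times\w$, and let $\J$ consist of the subsets meeting every column in a finite set. The coarse structure of $X_\I$ has a countable base, so $X_\I$ is metrizable by \cite[2.1.1]{PZ}. The next two lemmas show that $X:=X_\I$ and $Y:=X_\J$ have the remaining properties.

\begin{lemma} Each ballean $X_\K$ has bounded growth and is normal.
\end{lemma}

\begin{proof} Put $G[(n,i)]:=\{n\}\times\{0,1\}$. Then $G$ is bornologous and $E_{K,\Phi}[p]\subset G[p]$ for all $p\notin\Phi\times\{0,1\}$, so $G$ is a growth entourage.

Given asymptotically disjoint sets $A,B$, put $O_A:=G[A]\setminus B$ and $O_B:=G[B]\setminus A$. For $E=E_{K,\Phi}$ the set $E[A]\setminus O_A$ lies in the finite set $(\Phi\times\{0,1\})\cup(E[A]\cap B)$. Hence $O_A$ is an asymptotic neighborhood of $A$, and likewise $O_B$ is one of $B$. If $(n,i)\in O_A\cap O_B$, then $(n,i)\notin A\cup B$, so $(n,1-i)$ belongs to the finite set $A\cap B$. Thus $O_A\cap O_B$ is finite, and $O_A$ and $O_B\setminus O_A$ are disjoint asymptotic neighborhoods of $A$ and $B$.
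\end{proof}

\begin{lemma} The ballean $X_\I\times X_\J$ is not normal.
\end{lemma}

\begin{proof} For $n\in N$ put
$$a_n:=((n,0),(n,0)),\quad c_n:=((n,1),(n,0)),\quad b_n:=((n,1),(n,1)),$$
and let $A:=\{a_n:n\in N\}$ and $B:=\{b_n:n\in N\}$. Each entourage $D=E_{I,\Phi}\otimes E_{J,\Psi}$ of the product is an equivalence relation with finite classes. If the class of $a_n$ meets $B$, then $n$ belongs to $(I\cup\Phi)\cap(J\cup\Psi)$, which is finite because $I\in\I$ and $J\in\J$. So $D[A]\cap D[B]$ is finite, and $A,B$ are asymptotically disjoint.

Let $O_A,O_B$ be any asymptotic neighborhoods of $A,B$. If $I$ is a column, then $c_n\in(E_{I,\emptyset}\otimes E_{\emptyset,\emptyset})[A]$ for all $n\in I$, so $c_n\in O_A$ for all but finitely many $n\in I$. Picking one such $n$ in each column, we get an infinite set $J\in\J$ with $c_n\in O_A$ for all $n\in J$. These points $c_n$ lie in $(E_{\emptyset,\emptyset}\otimes E_{J,\emptyset})[B]$, so all but finitely many of them belong to $O_B$. Therefore $O_A\cap O_B\ne\emptyset$.
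\end{proof}

\section{An open problem}

By Theorem~\ref{t:converse}, the necessary conditions of Theorem~\ref{t:main} are not sufficient even when one factor is metrizable and the other is normal. This suggests the following question.

\begin{problem} Which balleans have normal product with every metrizable ballean?
\end{problem}

\end{document}
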